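\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\FO}{\mathrm{FO}}
\newcommand{\tow}{\mathrm{tow}}
\newcommand{\gap}{\mathrm{gap}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\seq}{\mathbin{;}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\fm}[1]{\mathsf{#1}}

\title{When Peirce meets Kamp: the non-elementary price of one variable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Over finite words, every first-order sentence is equivalent to one with three variables. We show that saving even one variable has non-elementary cost: for each $k\geq 3$, no elementary function bounds the translation from $k+1$ variables to $k$. This answers a question of Grohe and Schweikardt, and yields the same conclusion for the translations of first-order logic into star-free expressions and into Peirce's calculus of relations.
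\end{abstract}

\section{Introduction}

Peirce's calculus of binary relations~\cite{Peirce} does without variables, and Tarski and Givant~\cite{TG} describe exactly what is lost: the calculus expresses what first-order logic can express with three variables. On arbitrary structures this is a severe restriction. On finite words it is no restriction at all, since three variables suffice there by a theorem that goes back to Kamp~\cite{Kamp,IK}. McNaughton and Papert~\cite{MP} obtained a second variable-free description of the same languages, by star-free expressions.

The known translations behind these results increase size by a tower of exponentials. When the target is a finite automaton or a temporal formula, this is unavoidable: Stockmeyer~\cite{Stockmeyer} built short sentences whose shortest models are enormously long (see also~\cite{EVW}). His argument does not apply when the target is three-variable logic or a star-free expression, because these formalisms have equally long shortest models.

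Grohe and Schweikardt~\cite{GS} proved an exponential gap between four and three variables. Their bound holds already on bare linear orders, where an exponential is also an upper bound. They asked whether, on words, the gap is larger than exponential, and what happens beyond four variables. To our knowledge, their bound has remained the best one.

\smallskip

A different way of removing variables comes from category theory. Once products of objects are added to Peirce's calculus, all of first-order logic becomes expressible~\cite{BDHS}. Bonchi, Di Giorgio and Trotta~\cite{BDT} showed that the resulting structure amounts to a cartesian bicategory with a boolean negation that \emph{commutes with maps}. In this view a formula is a relation out of a product, and substitution is composition with a map. Their law then says that a map can be pushed through a formula without changing its boolean shape. We state our constructions in this language.

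\medskip

In this paper, we answer both parts of the question of Grohe and Schweikardt.

\medskip

Our first result (Theorem~\ref{thm:tower}) gives, for each $k\geq3$, sentences of size $O(h^2)$ with $12k+17$ variables whose $k$-variable equivalents have size at least a tower of height $h-3$. It combines Stockmeyer's counters with Rossman's lower bound for detecting cliques by shallow circuits~\cite{R08,R10}.

Our main result (Theorem~\ref{thm:main}) states that, for every $k\geq3$, the gap between $k+1$ and $k$ variables is non-elementary, already over a two-letter alphabet. Its proof pushes formulas along a bijection
\[(X^{k})^{k+1}\;\cong\;(X^{k+1})^{k}.\]
This trades $k$ variables over a large set for $k+1$ variables over a smaller one, at linear cost. If the extra variable could be removed cheaply, the trade could be repeated until the set is too small for Rossman's bound to hold. It follows (Corollary~\ref{cor:starfree}) that there is no elementary translation of four-variable logic into star-free expressions or into the calculus of relations.

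\emph{Synopsis:} \S~\ref{sec:logic} fixes the relational reading of formulas, and \S~\ref{sec:circuits} recalls the circuit lower bound. The new material starts in \S~\ref{sec:change} with changes of coordinates. These are used in \S~\ref{sec:coding} to move between tuples and words, and in \S~\ref{sec:gap} to prove the two theorems. \S~\ref{sec:compare} treats variable-free formalisms. Proofs omitted from the main text are in the appendices.

\emph{Terminology and Notation:} We write $[n]=\{0,\dots,n-1\}$, and $x.i$ for the $i$-th coordinate of a tuple $x$. Logarithms are binary. We set $\tow(0)=1$ and $\tow(h+1)=2^{\tow(h)}$. A function is \emph{elementarily bounded} if it is bounded by a fixed iterate of $s\mapsto 2^s$. Such functions are closed under products and composition, and each is eventually smaller than $\tow(h-2)$. Structures and words are finite and nonempty. Graphs are undirected and have no loops.

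\section{From Relations to Finite-Variable Logics}\label{sec:logic}

\subsection{Maps and Negation}

A \emph{predicate} on a set $X$ is a relation $c\colon X\to 1$, that is, a subset of $X$. We write $r\seq c$ for relational composition and $r^\dagger$ for the converse of $r$. A \emph{map} is a total, single-valued relation.

\begin{proposition}\label{prop:maps}
For all maps $f\colon Y\to X$ and predicates $c,d$ on $X$,
\[f\seq\neg c=\neg(f\seq c)\qquad\text{and}\qquad f\seq(c\wedge d)=(f\seq c)\wedge(f\seq d).\]
\end{proposition}

The first equation is the law that defines peircean bicategories in~\cite{BDT}. We need it only for sets, where it is immediate because $f\seq c$ is an inverse image. It fails for relations that are not maps, so all our encodings will be total functions.

Quantifiers are compositions too. If $p_a\colon X^k\to X^{k-1}$ forgets the $a$-th coordinate, then $\exists_a c=p_a\seq p_a^\dagger\seq c$ is the existential quantification of $c$ in that coordinate.

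\subsection{Finite-Variable Logics on Words}

The logic $\FO^k$ over a relational signature has the variables $x_1,\dots,x_k$. Its formulas are built from atoms, including equalities, by $\neg$, $\wedge$ and $\exists$. Other connectives and $\leq$ are abbreviations. The \emph{size} $|\varphi|$ is the number of nodes in the syntax tree. In a structure $\A$ with domain $A$, a formula denotes a predicate $\sem{\varphi}$ on $A^k$.

We will often write a formula $\theta(x,y)$ with three variables $x,y,z$ and then use it inside $\FO^k$, for $k\geq 3$. For $a\neq b$, the formula $\theta(x_a,x_b)$ is obtained by renaming all variables, free and bound, injectively. The formula $\theta(x_a,x_a)$ stands for $\exists x_b(x_b=x_a\wedge\theta(x_a,x_b))$ with any $b\neq a$.

A \emph{binary word} is regarded as a structure on its positions, with the order $<$ and unary relations $P_0,P_1$ for the letters. Every first-order sentence is equivalent on words to one in $\FO^3$~\cite{Kamp,IK}, so the following numbers are finite.

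\begin{definition}\label{def:gap}
For $k\geq3$, let $\gap_k(s)$ be the least $t$ such that every $\FO^{k+1}$ sentence of size at most $s$ is equivalent, on binary words, to an $\FO^k$ sentence of size at most $t$.
\end{definition}

\section{From Formulas to Circuits}\label{sec:circuits}

Circuits have NOT gates, and AND and OR gates of unbounded fan-in. A graph is given to a circuit by one input bit for each pair of vertices.

\begin{theorem}[Rossman~\cite{R08,R10}]\label{thm:rossman}
Let $c\geq1$ and $K>4c$ be integers. For all sufficiently large $n$, no circuit with at most $n^c$ wires and depth at most $\log\log n$ decides whether a graph on $[n]$ contains a $K$-clique.
\end{theorem}

This is a weak form of the result in~\cite{R10}, which rules out size $O(n^{K/4})$ and depth $K^{-2}\log n/\log\log n$, even on average. It matters here that the exponent does not deteriorate as the depth grows.

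From now on, $n=\tow(h)$, and $\sigma$ denotes a finite signature of binary relation symbols that contains $E$ and $<$.

\begin{definition}\label{def:power}
Let $\A$ be a $\sigma$-structure with domain $A$. Its \emph{power of width $w$}, written $\A^w$, has domain $A^w$. For each $R\in\sigma\cup\{=\}$ and $i,j\leq w$, it has the binary relation $R(x.i,y.j)$.
\end{definition}

\begin{definition}\label{def:detect}
A \emph{$\sigma$-frame} $\nu$ interprets the symbols of $\sigma\setminus\{E\}$ on $[n]$, with $<$ the usual order. A graph $G$ on $[n]$ then gives a $\sigma$-structure $(G,\nu)$. A sentence $\varphi$ \emph{detects $K$-cliques at width $w$ over $\nu$} if, for every graph $G$ on $[n]$, we have $(G,\nu)^w\models\varphi$ exactly when $G$ contains a $K$-clique.
\end{definition}

\begin{example}\label{ex:clique}
Variables can be traded for width. Over any frame, $\exists x_1\bigwedge_{i<j\leq K}E(x_1.i,x_1.j)$ detects $K$-cliques at width $K$ with one variable. The sentence $\exists x_1\cdots\exists x_K\bigwedge_{a<b}E(x_a.1,x_b.1)$ does so at any width with $K$ variables.
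\end{example}

Theorem~\ref{thm:rossman} says that the two resources cannot both be small, unless the sentence is very long.

\begin{proposition}\label{prop:lower}
Let $k,w_0\geq1$ and $K>4((k+1)w_0+1)$. For all sufficiently large $h$, every $\FO^k$ sentence that detects $K$-cliques at some width $w\leq w_0$, over any frame, has size greater than $\tow(h-2)$.
\end{proposition}

\section{Changes of Coordinates}\label{sec:change}

By Proposition~\ref{prop:maps}, pushing a map through a formula requires attention only at atoms and quantifiers. The next definition records what is needed there.

A \emph{context} $C[\cdot]$ is an $\FO^l$ formula with exactly one hole. In a structure with domain $B$, interpreting the hole by a predicate $d$ on $B^l$ gives a predicate $C[d]$. Thus $\sem{C[\theta]}=C[\sem\theta]$.

\begin{definition}\label{def:change}
A \emph{change of coordinates} of \emph{cost} $m$ from $\FO^k$ to $\FO^l$, possibly over different signatures, consists of an $\FO^l$ formula $\alpha^*$ for each atom $\alpha$ of $\FO^k$, and a context $C_a$ for each $a\leq k$, all of size at most $m$. Given structures $\A$ and $\B$ for the two signatures, a map $f\colon B^l\to A^k$ \emph{realises} it if
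\begin{enumerate}
\item $f\seq\sem\alpha=\sem{\alpha^*}$ for all atoms $\alpha$;
\item $f\seq\exists_a c=C_a[f\seq c]$ for all $a\leq k$ and all predicates $c$ on $A^k$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:transport}
Given a change of coordinates of cost $m$, every $\FO^k$ sentence $\varphi$ has a translation into an $\FO^l$ sentence $\psi$ of size at most $m|\varphi|+l$ with the following property. Whenever a map $B^l\to A^k$ realises the change, $\A\models\varphi$ if and only if $\B\models\psi$.
\end{lemma}

\begin{proof}
Extend $(\cdot)^*$ to all formulas by
\[(\neg\theta)^*=\neg\theta^*,\qquad(\theta\wedge\theta')^*=\theta^*\wedge\theta'^*,\qquad(\exists x_a\,\theta)^*=C_a[\theta^*].\]
No subformula is duplicated, so $|\theta^*|\leq m|\theta|$. If $f$ realises the change, then $f\seq\sem\theta=\sem{\theta^*}$ by induction. Atoms use condition~1, connectives use Proposition~\ref{prop:maps}, and quantifiers use condition~2.

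For a sentence $\varphi$, the predicate $\sem\varphi$ is full or empty, and $\sem{\varphi^*}$ is accordingly full or empty. Take $\psi=\exists x_1\cdots\exists x_l\,\varphi^*$.
\end{proof}

\begin{example}\label{ex:surj}
Let $q\colon B\to A$ be surjective. Then $f=q\times\dots\times q\colon B^k\to A^k$ satisfies condition~2 with $C_a=\exists x_a[\cdot]$. To translate along $q$ without changing the number of variables, it is therefore enough to define in $\B$ the inverse images of the relations of $\A$ and of equality.
\end{example}

The change of coordinates at the centre of our argument is not of this form. It cuts a short piece off each of $k$ tuples and collects the pieces in one more tuple. Quantifying an old variable now has to modify part of the extra tuple while keeping the rest. This needs a spare variable, and the one about to be overwritten can serve.

\begin{proposition}\label{prop:regroup}
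Fix $k,v\geq1$ and $w\leq(k+1)v$. There is a constant $C$ such that every $\FO^k$ sentence $\varphi$ for width $w$ has a translation into an $\FO^{k+1}$ sentence $\psi$ for width $kv$, with $|\psi|\leq C|\varphi|$ and
\[\A^w\models\varphi\iff\A^{kv}\models\psi\qquad\text{for all $\sigma$-structures }\A.\]
\end{proposition}

\section{An Encoding and a Decoding}\label{sec:coding}

We now write a power $\A^w$ as a binary word. Fix $\sigma$ and $w\geq2$. Let $\A$ be a $\sigma$-structure on $[n]$ in which $<$ is the usual order.

We first use the alphabet $\{1,\dots,g\}$, where $g=2h+w+2^{|\sigma|}$. Its letters are of three kinds:
\begin{itemize}
\item \emph{digits} $d_j^\beta=2j-1+\beta$, of \emph{level} $j$, for $1\leq j\leq h$ and $\beta\in\{0,1\}$;
\item \emph{markers} $m_i=2h+i$, for $1\leq i\leq w$;
\item \emph{heads} $e_\tau$, one for each $\tau\subseteq\sigma$, which take the remaining values.
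\end{itemize}
Numbers are written as nested counters, in the manner of~\cite{Stockmeyer,FG}.

\begin{definition}\label{def:counter}
Let $c_0(0)$ be the empty word. For $j<h$ and $u<\tow(j+1)$ with binary expansion $u=\sum_i\beta_i2^i$, let
\[c_{j+1}(u)=\prod_{i<\tow(j)}d_{j+1}^{\beta_i}\,c_j(i),\]
where the product is concatenation in increasing order of $i$.
\end{definition}

\begin{example}
We have $c_1(0)=d_1^0$, $c_1(1)=d_1^1$ and $c_2(2)=d_2^0d_1^0\,d_2^1d_1^1$. Each digit is followed by its own address.
\end{example}

\begin{definition}\label{def:word}
The \emph{block} of $u\in[n]^w$ is
\[e_{\tau(u)}\;m_1\,c_h(u.1)\;\cdots\;m_w\,c_h(u.w),\qquad\text{where }\tau(u)=\{R\in\sigma\mid\A\models R(u.1,u.2)\}.\]
The word $V_w(\A)$ lists all blocks in lexicographic order of $u$. The binary word $W_w(\A)$ is obtained from it by replacing each letter $a$ by its \emph{code} $01^a0^{g+1-a}$, and padding each coded block with zeros to length $n$.
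\end{definition}

For all sufficiently large $h$, a coded block does have length at most $n$ (Lemma~\ref{lem:length}). Hence $W_w(\A)$ has length $n^{w+1}$. The next two results translate sentences in both directions, keeping the number of variables.

\begin{proposition}[Encoding]\label{prop:encode}
Fix $\sigma$, $w\geq2$ and $k\geq3$. There is a constant $C$ such that, for all sufficiently large $h$, every $\FO^k$ sentence $\varphi$ for width $w$ has a translation into an $\FO^k$ sentence $\psi$ on binary words, with $|\psi|\leq Ch^2|\varphi|$ and
\[\A^w\models\varphi\iff W_w(\A)\models\psi\qquad\text{for all }\A\text{ as above.}\]
\end{proposition}

\begin{proposition}[Decoding]\label{prop:decode}
Fix $\sigma$, $w\geq2$ and $k\geq1$. There are a signature $\sigma'\supseteq\sigma$ and a constant $C$ such that the following holds for all sufficiently large $h$. The symbols of $\sigma'\setminus\sigma$ have an interpretation on $[n]$, independent of $\A$, that expands each $\A$ to a $\sigma'$-structure $\A_+$. Every $\FO^k$ sentence $\psi$ on binary words then has a translation into an $\FO^k$ sentence $\varphi$ for width $w+1$, with $|\varphi|\leq C|\psi|$ and
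\[W_w(\A)\models\psi\iff(\A_+)^{w+1}\models\varphi\qquad\text{for all }\A\text{ as above.}\]
\end{proposition}

A round trip through words thus adds only one to the width. The new relations do not depend on the graph, so they can be absorbed into the frame.

\section{A Non-Elementary Gap at Every Level}\label{sec:gap}

One round trip already separates levels that are far enough apart.

\begin{theorem}\label{thm:tower}
Let $k\geq3$ and $K=12k+17$. For all sufficiently large $h$ there is an $\FO^K$ sentence $\varphi_h$ of size $O(h^2)$ such that every $\FO^k$ sentence equivalent to $\varphi_h$ on binary words has size at least $\tow(h-3)$.
\end{theorem}

\begin{proof}
Let $\sigma=\{E,<\}$ and let $\nu$ be its only frame. Apply Proposition~\ref{prop:encode}, at width $2$, to the $K$-variable sentence of Example~\ref{ex:clique}. This gives $\varphi_h$ of size $O(h^2)$, which holds in $W_2(G,\nu)$ exactly when $G$ contains a $K$-clique.

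Let $\psi\in\FO^k$ be equivalent to $\varphi_h$. By Proposition~\ref{prop:decode}, some $\FO^k$ sentence of size at most $C|\psi|$ detects $K$-cliques at width $3$ over some frame. Since $K>4(3(k+1)+1)$, Proposition~\ref{prop:lower} gives $C|\psi|>\tow(h-2)$. For large $h$ this implies $|\psi|\geq\tow(h-3)$.
\end{proof}

Theorem~\ref{thm:tower} shows that at least one of the finitely many gaps between $k$ and $K$ variables is non-elementary. To show that all of them are, we combine the round trip with Proposition~\ref{prop:regroup}.

\begin{lemma}\label{lem:shrink}
Fix $k\geq3$, $K$, $\sigma$ and $w>k^2+k+1$. There are $w'<w$, a signature $\sigma'$ and a constant $C$ such that the following holds for all sufficiently large $h$ and all $s$. If an $\FO^k$ sentence of size at most $s$ detects $K$-cliques at width $w$ over some $\sigma$-frame, then an $\FO^k$ sentence of size at most
\[C\cdot\gap_k(Ch^2s)\]
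detects $K$-cliques at width $w'$ over some $\sigma'$-frame.
\end{lemma}

\begin{proof}
Let $v=\lceil w/(k+1)\rceil$ and $w'=kv+1$. Then
\[w'\leq\frac{k(w+k)}{k+1}+1<w,\]
where the last inequality is equivalent to $w>k^2+k+1$.

Let $\varphi_0$ be the given sentence and $\nu$ its frame. We construct $\varphi_1,\dots,\varphi_4$ such that, for every graph $G$ on $[n]$ and $\A=(G,\nu)$,
\begin{align*}
\A^w\models\varphi_0
&\iff\A^{kv}\models\varphi_1 &&\varphi_1\in\FO^{k+1} &&\text{(Proposition~\ref{prop:regroup})}\\
&\iff W_{kv}(\A)\models\varphi_2 &&\varphi_2\in\FO^{k+1} &&\text{(Proposition~\ref{prop:encode})}\\
&\iff W_{kv}(\A)\models\varphi_3 &&\varphi_3\in\FO^{k} &&\text{(Definition~\ref{def:gap})}\\
&\iff(\A_+)^{kv+1}\models\varphi_4 &&\varphi_4\in\FO^{k} &&\text{(Proposition~\ref{prop:decode})}.
\end{align*}
For a suitable constant $C$ we have $|\varphi_2|\leq Ch^2s$, then $|\varphi_3|\leq\gap_k(Ch^2s)$, and finally $|\varphi_4|\leq C|\varphi_3|$. Moreover $\A_+=(G,\nu')$ for a $\sigma'$-frame $\nu'$ that does not depend on $G$. Hence $\varphi_4$ detects $K$-cliques at width $w'$ over $\nu'$.
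\end{proof}

\begin{theorem}\label{thm:main}
For every $k\geq3$, the function $\gap_k$ is not elementarily bounded.
\end{theorem}

\begin{proof}
Suppose that it is. Let $w_0=k^2+k+1$ and fix $K>4((k+1)w_0+1)$. By Example~\ref{ex:clique}, a one-variable sentence whose size does not depend on $h$ detects $K$-cliques at width $K$.

Apply Lemma~\ref{lem:shrink} repeatedly until the width is at most $w_0$. Each application lowers the width, so there are fewer than $K$ of them. The widths, signatures and constants that occur do not depend on $h$.

For all sufficiently large $h$ we obtain an $\FO^k$ sentence that detects $K$-cliques at width at most $w_0$. Its size is bounded by a fixed number of iterations of $s\mapsto C\cdot\gap_k(Ch^2s)$, starting from a constant. It is therefore an elementarily bounded function of $h$. By Proposition~\ref{prop:lower}, it also exceeds $\tow(h-2)$ for all large $h$, a contradiction.
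\end{proof}

\begin{remark}
The theorem remains true if the $\FO^k$ sentence may share subformulas, since undoing the sharing costs one exponential. It also holds over every larger alphabet. Two letters are necessary, because over one letter the gap is at most exponential~\cite{GS}.
\end{remark}

\section{Comparing Variable-Free Formalisms with First-Order Logic}\label{sec:compare}

A \emph{star-free expression} is built from $\emptyset$, the empty word and the letters by concatenation, union, intersection and complement. A \emph{term of the calculus of relations} is built from $<$, the identity and its restrictions to $P_0$ and $P_1$, by composition, converse, intersection and complement. It defines the set of words on which its value is nonempty. Both formalisms define exactly the first-order properties of nonempty words~\cite{MP,TG,IK}. In one direction, the translation is cheap and well known.

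\begin{lemma}\label{lem:starfree}
Every star-free expression and every term of the calculus of relations of size $s$ is equivalent, on binary words, to an $\FO^3$ sentence of size $O(s^2)$.
\end{lemma}

Combining the lemma with Theorems~\ref{thm:tower} and~\ref{thm:main} for $k=3$ settles the other direction.

\begin{corollary}\label{cor:starfree}
On binary words, no translation of $\FO^4$ into star-free expressions, or into the calculus of relations, has elementarily bounded size. Moreover, for all large $h$ there is a first-order sentence of size $O(h^2)$ for which every equivalent expression or term has size at least $\tow(h-4)$.
\end{corollary}

\begin{remark}
In the language of peircean bicategories~\cite{BDT}, an $\FO^4$ formula is a term $X^4\to1$ of linear size. Atoms are precomposed with maps, $\exists_a$ is precomposition with $p_a\seq p_a^\dagger$, and the boolean operations are available directly. On words, adding products to Peirce's calculus therefore makes no new language definable, but gives a non-elementary gain in succinctness.
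\end{remark}

\section{Conclusions, Related and Future work}

Theorems~\ref{thm:tower} and~\ref{thm:main} show that the hierarchy of finite-variable logics on words, which collapses at three variables in expressive power, has a non-elementary gap in size at every further level.

The closest earlier result is the exponential bound of Grohe and Schweikardt~\cite{GS}, obtained with the formula-size games of Adler and Immerman~\cite{AI}. On general structures, Nakamura~\cite{Nakamura} proved an exponential gap between the positive fragments of $\FO^3$ and of the calculus of relations. Encodings of very large numbers that short formulas can compare originate with Stockmeyer~\cite{Stockmeyer}. They were developed by Frick and Grohe~\cite{FG}, and used for non-elementary lower bounds on normal forms in~\cite{DGKS}.

The combinatorial strength of our proof comes from Rossman's theorem, which he used to separate the finite-variable logics in expressive power on ordered graphs~\cite{R08}. The plan of deriving a separation of adjacent levels from one of distant levels follows an argument of Immerman reported there. On words no separation in expressive power is possible. Our contribution is to obtain one in size, through translations between powers and words that keep the number of variables and nearly keep the width. Their presentation as maps commuting with negation is taken from~\cite{BDT}.

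We have not determined the growth rate of $\gap_k$. The proof of Theorem~\ref{thm:main} composes $\gap_k$ with itself a fixed number of times, so it does not give a bound of the explicit form in Theorem~\ref{thm:tower}. It would be interesting to know whether such a bound holds for adjacent levels. Our method also says nothing about regular expressions with both complement and star, since these cannot be evaluated by circuits as shallow as those of Theorem~\ref{thm:rossman}.

\appendix

\section{Appendix to Section~\ref{sec:circuits}}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Suppose that $\varphi\in\FO^k$ detects $K$-cliques at width $w\leq w_0$ over $\nu$, and that $s=|\varphi|\leq\tow(h-2)=\log\log n$.

Build a circuit with one node for each subformula of $\varphi$ and each of the $n^{kw}$ assignments to $x_1,\dots,x_k$. An atom that involves $E$ becomes an input bit, or the constant $0$ if the two vertices coincide. Every other atom becomes a constant determined by $\nu$. Negations and conjunctions become NOT and AND gates, and an existential quantifier becomes an OR gate of fan-in $n^w$.

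Any node for $\varphi$ itself decides whether the input graph contains a $K$-clique. The depth is at most $s\leq\log\log n$, and the number of wires is at most
\[s\cdot n^{kw}\cdot n^w\leq n^{(k+1)w_0+1}.\]
For large $n$ this contradicts Theorem~\ref{thm:rossman}. The threshold on $n$ depends only on $k$, $w_0$ and $K$.
\end{proof}

\section{Appendix to Section~\ref{sec:change}}

\begin{proof}[Proof of Proposition~\ref{prop:regroup}]
Call the new variables $y_1,\dots,y_{k+1}$. View an element of $A^{kv}$ as $k$ consecutive \emph{segments} of length $v$. Define
\[f\colon(A^{kv})^{k+1}\to(A^w)^k,\qquad f(y_1,\dots,y_{k+1})=(x_1,\dots,x_k),\]
where $x_a$ consists of the first $w$ coordinates of the concatenation of $y_a$ with the $a$-th segment of $y_{k+1}$. That concatenation has length $(k+1)v\geq w$.

\emph{Atoms.} Each coordinate $x_a.i$ is a fixed coordinate of $y_a$ or of $y_{k+1}$. So the inverse image of an atom $R(x_a.i,x_b.j)$ is again an atom. The inverse image of $x_a=x_b$ is a conjunction of $w$ atoms.

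\emph{Quantifiers.} Let $y\approx_a y'$ be the conjunction of equalities saying that $y$ and $y'$ agree outside their $a$-th segments. For $a\leq k$, put
\[C_a[\cdot]=\exists y_a\,\Bigl(y_a\approx_a y_{k+1}\;\wedge\;\exists y_{k+1}\,\bigl(y_{k+1}=y_a\;\wedge\;\exists y_a\,[\cdot]\bigr)\Bigr).\]
The first two quantifiers replace the $a$-th segment of $y_{k+1}$ by an arbitrary one, using $y_a$ as temporary storage. The third gives $y_a$ an arbitrary value. Hence $C_a[d]$ holds at $\bar y$ exactly when $d$ holds at some $\bar y'$ that differs from $\bar y$ only in $y_a$ and in the $a$-th segment of $y_{k+1}$.

As $\bar y'$ ranges over these assignments, $f(\bar y')$ ranges over exactly the tuples that agree with $f(\bar y)$ outside $x_a$. Therefore $C_a[f\seq c]=f\seq\exists_a c$.

We have defined a change of coordinates that $f$ realises for every $\A$. Its cost depends only on $k$, $v$ and $w$, so Lemma~\ref{lem:transport} applies.
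\end{proof}

\section{Appendix to Section~\ref{sec:coding}}

Throughout this appendix, constants in $O(\cdot)$ may depend on $\sigma$, $w$ and $k$, but not on $h$ or $\A$.

\begin{lemma}\label{lem:length}
All counters $c_j(u)$ with the same $j$ have the same length. For all sufficiently large $h$, a coded block has length at most $n$ before padding.
\end{lemma}

\begin{proof}
The lengths satisfy $\ell_0=0$ and $\ell_{j+1}=\tow(j)(1+\ell_j)$. Since $\tow(j)\leq\log n$ for $j<h$, we get $1+\ell_h\leq(2\log n)^h$. A coded block has length $(g+2)(1+w(1+\ell_h))$. As $g=O(h)$ and $h\leq\log\log n$ for large $h$, this is $n^{o(1)}$.
\end{proof}

We regard $V_w(\A)$ as a structure with the order $<$ and unary relations $T_1,\dots,T_g$, where $T_a(x)$ says that the letter at $x$ is at least $a$. The statement ``$x$ carries the letter $a$'' then has constant size.

Say that a position \emph{introduces} $c_j(u)$ if the maximal run of digits of level at most $j$ that immediately follows it is $c_j(u)$. By Definitions~\ref{def:counter} and~\ref{def:word}, each marker introduces the counter $c_h(u)$ written after it. Likewise, each digit of level $j+1$ introduces its address $c_j(i)$.

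\begin{lemma}\label{lem:eq}
For $0\leq j\leq h$ there is a three-variable formula $\fm{eq}_j(x,y)$ of size $O(j+1)$ with the following property. If $x$ introduces $c_j(u)$ and $y$ introduces $c_j(u')$ in $V_w(\A)$, then $\fm{eq}_j(x,y)$ holds exactly when $u=u'$.
\end{lemma}

\begin{proof}
Let $\fm{eq}_0$ be $x=x$. For $j\geq1$, put
\begin{align*}
\fm{ch}_j(x,y)&=x<y\;\wedge\;T_{2j-1}(y)\;\wedge\;\neg\exists z\,\bigl(x<z\wedge z\leq y\wedge T_{2j+1}(z)\bigr),\\
\fm{eq}_j(x,y)&=\forall z\,\Bigl(\fm{ch}_j(x,z)\to\exists x\,\bigl(\fm{ch}_j(y,x)\wedge(T_{2j}(z)\leftrightarrow T_{2j}(x))\wedge\fm{eq}_{j-1}(z,x)\bigr)\Bigr).
\end{align*}
There is one recursive call, which gives the bound on the size.

If $x$ introduces $c_j(u)$, then $\fm{ch}_j(x,\cdot)$ selects the digits of level $j$ in that counter. There is one for each $i<\tow(j-1)$. It introduces $c_{j-1}(i)$, and it satisfies $T_{2j}$ exactly when the $i$-th bit of $u$ is $1$. By induction, $\fm{eq}_j(x,y)$ therefore says that $u$ and $u'$ have the same $i$-th bit for every $i<\tow(j-1)$. As $u,u'<\tow(j)$, this means $u=u'$.
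\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:encode}]
We apply Example~\ref{ex:surj} and Lemma~\ref{lem:transport} twice, each time with cost $O(h)$.

\emph{From tuples to $V_w(\A)$.} Let $q_1$ send each position of $V_w(\A)$ to the tuple in whose block it lies. This is a surjection onto $[n]^w$. Heads are the positions satisfying $T_{2h+w+1}$, and they begin the blocks. Define
\begin{align*}
\fm{blk}(x,y)&=\neg\exists z\,\bigl(T_{2h+w+1}(z)\wedge((x<z\wedge z\leq y)\vee(y<z\wedge z\leq x))\bigr),\\
\fm{mk}_i(x,y)&=\fm{blk}(x,y)\wedge\text{``$y$ carries $m_i$''},\\
\fm{same}_{i,j}(x,y)&=\exists z\,\bigl(\fm{mk}_i(x,z)\wedge\exists x\,(\fm{mk}_j(y,x)\wedge\fm{eq}_h(z,x))\bigr),\\
\fm{flag}_R(x)&=\exists y\,\Bigl(\fm{blk}(x,y)\wedge\bigvee_{\tau\ni R}\text{``$y$ carries $e_\tau$''}\Bigr).
\end{align*}
Then $\fm{blk}(x,y)$ expresses $q_1(x)=q_1(y)$. By Lemma~\ref{lem:eq}, $\fm{same}_{i,j}(x,y)$ expresses $q_1(x).i=q_1(y).j$. The formula $\fm{flag}_R(x)$ expresses $R(q_1(x).1,q_1(x).2)$.

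Since $w\geq2$, every pair of elements occurs as the first two coordinates of a tuple. So for $R\in\sigma$, the relation $R(q_1(x).i,q_1(y).j)$ is expressed by
\[\exists z\,\bigl(\fm{same}_{i,1}(x,z)\wedge\fm{same}_{j,2}(y,z)\wedge\fm{flag}_R(z)\bigr).\]
All these formulas have three variables and size $O(h)$.

\emph{From $V_w(\A)$ to $W_w(\A)$.} Let $q_2$ send each position of $W_w(\A)$ to the position of $V_w(\A)$ in whose code it lies. Padding zeros are sent to the last position of their block. This is again a surjection.

Let $\fm{suc}(x,y)$ be $x<y\wedge\neg\exists z(x<z\wedge z<y)$, and define
\begin{align*}
\fm{run}_0(x)&=(x=x),\\
\fm{run}_{a+1}(x)&=\exists y\,\bigl(\fm{suc}(x,y)\wedge P_1(y)\wedge\fm{run}_a(y)\bigr),\\
\fm{start}(x)&=P_0(x)\wedge\fm{run}_1(x),\\
\fm{lt}(x,y)&=\exists z\,\bigl(x<z\wedge z\leq y\wedge\fm{start}(z)\bigr).
\end{align*}
The factor $01$ occurs exactly at the beginnings of codes, so $\fm{start}$ defines these positions. Hence $\fm{lt}(x,y)$ expresses $q_2(x)<q_2(y)$, and $\neg\fm{lt}(x,y)\wedge\neg\fm{lt}(y,x)$ expresses $q_2(x)=q_2(y)$. Finally, $T_a(q_2(x))$ is expressed by
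\[\exists y\,\bigl(\fm{start}(y)\wedge\neg\fm{lt}(x,y)\wedge\neg\fm{lt}(y,x)\wedge\fm{run}_a(y)\bigr).\]
These formulas have three variables and size $O(g)=O(h)$.

None of the formulas depends on $\A$. Composing the two translations gives an $\FO^k$ sentence of size $O(h^2|\varphi|)$, as required.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:decode}]
Let $q$ send $(u,p)\in[n]^w\times[n]$ to position $p$ of the padded block of $u$. This is a bijection from $[n]^{w+1}$ onto the positions of $W_w(\A)$. The inverse image of the order is the lexicographic order. It is defined by a quantifier-free formula in $<$ and $=$ whose size depends only on $w$. The inverse image of equality is equality.

It remains to define the letters. By Lemma~\ref{lem:length}, there are disjoint intervals $I_0,\dots,I_w\subseteq[n]$, independent of $u$ and $\A$, such that in every padded block:
\begin{itemize}
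\item $I_0$ holds the code of the head;
\item $I_i$ holds the code of $m_i\,c_h(u.i)$, for $1\leq i\leq w$;
\item all other positions hold $0$.
\end{itemize}
Let $\sigma'$ extend $\sigma$ by new binary symbols $L_1,\dots,L_w$ and $Q_\tau$ for $\tau\subseteq\sigma$. We interpret them as follows:
\begin{itemize}
\item $L_i(t,p)$ holds if $p\in I_i$ and the code of $m_i\,c_h(t)$, written on $I_i$, has a $1$ at $p$;
\item $Q_\tau(t,p)$ holds if $p\in I_0$ and the code of $e_\tau$, written on $I_0$, has a $1$ at $p$.
\end{itemize}
These relations do not depend on $\A$. Writing $p$ for $x.(w+1)$, the inverse image of $P_1$ under $q$ is defined by
\[\bigvee_{i=1}^{w}L_i(x.i,p)\;\vee\;\bigvee_{\tau\subseteq\sigma}\Bigl(Q_\tau(p,p)\wedge\bigwedge_{R\in\tau}R(x.1,x.2)\wedge\bigwedge_{R\in\sigma\setminus\tau}\neg R(x.1,x.2)\Bigr).\]
The inverse image of $P_0$ is its negation. The sizes of these formulas depend only on $\sigma$ and $w$. Example~\ref{ex:surj} and Lemma~\ref{lem:transport} conclude the proof.
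\end{proof}

\section{Appendix to Section~\ref{sec:compare}}

\begin{proof}[Proof of Lemma~\ref{lem:starfree}]
A term $r$ of the calculus of relations translates into a three-variable formula $\theta_r(x,y)$ of linear size. Converse exchanges $x$ and $y$, and composition becomes $\exists z(\theta_r(x,z)\wedge\theta_{r'}(z,y))$. The required sentence is $\exists x\exists y\,\theta_r(x,y)$.

For a star-free expression $e$ we define two formulas. For $x\leq y$, the formula $\theta_e(x,y)$ says that the factor from $x$ up to, but excluding, $y$ belongs to $e$. The formula $\eta_e(x)$ says that the suffix starting at $x$ belongs to $e$.

Both commute with the boolean operations, and both are false for $\emptyset$. For the empty word, $\theta$ is $x=y$ and $\eta$ is false. For a letter $b$, they are $\fm{suc}(x,y)\wedge P_b(x)$ and $P_b(x)\wedge\neg\exists y(x<y)$. For concatenation, put
\begin{align*}
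\theta_{ee'}(x,y)&=\exists z\,\bigl(x\leq z\wedge z\leq y\wedge\theta_e(x,z)\wedge\theta_{e'}(z,y)\bigr),\\
\eta_{ee'}(x)&=\exists y\,\bigl(x\leq y\wedge\theta_e(x,y)\wedge\eta_{e'}(y)\bigr),
\end{align*}
and add the disjunct $\eta_e(x)$ to $\eta_{ee'}(x)$ when $e'$ contains the empty word.

By induction, $|\theta_e|=O(s)$ and $|\eta_e|=O(s^2)$. The required sentence states that $\eta_e$ holds at the first position.
\end{proof}

\end{document}
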